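# Generic global recovery of the conductivity and the reaction term from final-time data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaltenbacher and Rundell showed that two final states determine $a(x)$ and $f(u)$ in $u_t-\nabla\cdot(a\nabla u)=f(u)+r$ locally, in one dimension, when the initial state vanishes and $u_t$ is small. We remove these four restrictions for generic sources. We prove global uniqueness, Lipschitz stability, and superlinear local convergence of a reconstruction scheme. In dimension $d\ge2$, one final state suffices if $a$ and $\partial_\nu a$ are known on the boundary. An example shows that "generic" cannot be omitted.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$ be smooth, bounded and connected, let $T>0$, and put $Q=\Omega\times(0,T)$. Consider $m\in\{1,2\}$ runs of
$$
\partial_tu_i-\nabla\cdot(a\nabla u_i)=f(u_i)+r_i,\qquad \mathcal B_iu_i=b_i\ \text{ on }\partial\Omega,\qquad u_i(0)=u_{0i}.\tag{1}
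$$
On each boundary component, $\mathcal B_i$ is the Dirichlet operator or the impedance operator $a\partial_\nu+\gamma_i(x)$. The functions $\gamma_i,b_i,u_{0i}$ are smooth, $\mathcal B_iu_{0i}=b_i(0)$, and $r_i\in C^2(\bar Q)$.

The unknown is $\theta=(a,f)$, with $0<a\in C^{3,1}(\bar\Omega)$ and $f\in C^{2,1}$. The data are $g_i=u_i(T)$. Put $J=g_1(\bar\Omega)$.

### Previous results

To my knowledge, the best result for this problem is that of Kaltenbacher and Rundell [1, Theorem 2.3]. They take $d=1$ and $m=2$, with strictly increasing data and states taking values in $J$. They further assume that:

- the initial state is zero and $u_t$ is sufficiently small;
- $g_2'/g_1'\le\kappa<1$ everywhere;
- $a$ is known at one endpoint, and $f,f'$ are known at the minima of $g_1$ and $g_2$.

They conclude that a fixed-point map contracts towards $\theta$ on a small ball, which gives local uniqueness. They remark that an extension to higher dimensions "does not appear to be possible". Related results with known diffusion [2, 3] use contraction for large $T$.

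More is known when $f=0$ is given. Isakov [4] proved uniqueness of $a$ for $d=1$ and monotone convex inputs. Triki [5] and Jin, Lu, Quan and Zhou [6] treated large $T$. Lin and Lin [7] recently proved global Lipschitz stability for $d\ge2$ and any $T$, using a specially chosen exponential input. For a zeroth-order coefficient in a linear equation, Choulli and Yamamoto [8] proved generic local well-posedness. None of these results allows an unknown nonlinearity.

### Hypotheses

Call the experiment **admissible** if
$$
\nabla g_i\ne0\ \text{ on }\bar\Omega,\qquad u_i(\bar Q)\subset J,
$$
and one of the following holds.

**(I)** $\Omega=(x_-,x_+)$, $m=2$, and $g_1',g_2'>0$. Wherever $g_1=g_2$, we have $g_1'\ne g_2'$. If $g_1=g_2$ at an endpoint, both boundary conditions there are Dirichlet.

**(II)** $d\ge2$ and $m=2$. The function $g_1$ takes each interior value of $J$ at some point of $\Omega$ where $\nabla g_1,\nabla g_2$ are neither parallel nor orthogonal. It takes each endpoint of $J$ at just one point, and there $\nabla g_1\cdot\nabla g_2\ne0$ and $g_2\in\operatorname{int}J$.

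**(III)** $d\ge2$, $m=1$, and $g_1(\partial\Omega)=J$. This equality is automatic if $\partial\Omega$ is connected.

Conditions (I)–(III) can be checked on the data. The conditions on the states in [1, Theorem 2.3] imply admissibility, except in the borderline case $g_1(x_+)=g_2(x_+)$.

A **competitor** is a pair $\tilde\theta=(\tilde a,\tilde f)\in C^{3,1}(\bar\Omega)\times C^{2,1}(J)$ with $\tilde a>0$ and $\tilde a=a$ on $\partial\Omega$. In case (III) we also require $\partial_\nu\tilde a=\partial_\nu a$. No value of $f$ is prescribed. Under an impedance condition, the data already determine $a$ at every boundary point where $\partial_\nu g_i\neq0$.

Functions on $J$ are extended to $\mathbb R$ by a fixed linear reflection-and-cutoff operator, bounded on $C^0$, $C^{1,1/2}$ and $C^{2,1}$. The extension is irrelevant for states that stay in $J$. We write $\tilde u_i,\tilde g_i$ for the states and data of a competitor. Let $\mathcal A_M$ be the set of competitors with
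$$
\tilde a\ge1/M,\qquad \|\tilde a\|_{C^{3,1}}+\|\tilde f\|_{C^{2,1}}\le M .
$$
We always take $M$ large enough that $\theta\in\mathcal A_M$.

Let $X_0$ be the linear span of differences of competitors. Let $X$ be its completion in the norm below, and define $Y,Z$ as shown.

| | $\Vert(\alpha,\varphi)\Vert_X$ | $Y$ | $Z$ |
|---|---|---|---|
| $d=1$ | $\Vert\alpha\Vert_{H^3}+\Vert\varphi\Vert_{H^2(J)}$ | $H^2(\Omega)^2$ | $H^4(\Omega)^2$ |
| $d\ge2$ | $\Vert\alpha\Vert_\infty+\sum_i\Vert\nabla g_i\cdot\nabla\alpha\Vert_\infty+\Vert\varphi\Vert_{C(J)}$ | $C(\bar\Omega)^m$ | $C^2(\bar\Omega)^m$ |

The space $X$ is separable, and $\mathcal A_M-\theta$ is compact in it.

### Perturbations and the iteration

Choose any $0<\tau\le T/2$ such that $\nabla u_i\ne0$ on $\bar\Omega\times[T-\tau,T]$. Let $\mathcal D=C_c^\infty(\Omega\times(T-\tau,T))^m$, and let $\mathcal P$ be its closure in $C^\infty(\bar Q)^m$. For $p\in\mathcal P$ put
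$$
r_i^p=r_i+\partial_tp_i-\nabla\cdot(a\nabla p_i)-f(u_i+p_i)+f(u_i).\tag{2}
$$
These sources produce the states $u_i+p_i$, and hence the same data $g$.

Let $\mathcal P_0$ be the open neighbourhood of $0$ where $\nabla(u_i+p_i)\ne0$ on $\bar\Omega\times[T-\tau,T]$. For $p\in\mathcal P_0$ and $t\geq T-\tau$, the spatial extrema of $u_i+p_i$ lie on $\partial\Omega$, where $p=0$. So the perturbed experiment is admissible.

For a large constant $\lambda=\lambda(M)$, define the residual
$$
\mathcal R(\tilde\theta)_i=\nabla\cdot(\tilde a\nabla g_i)+\tilde f(g_i)+r_i(T)-\partial_t\tilde u_i(T)+\lambda(\tilde g_i-g_i).
$$
Let $B_{\tilde\theta}$ be its linearization, given in (8) below. The iteration is the convex problem
$$
\tilde\theta^+\in\operatorname*{argmin}_{\vartheta\in\mathcal A_M}\|\mathcal R(\tilde\theta)+B_{\tilde\theta}(\vartheta-\tilde\theta)\|_Y.\tag{3}
$$
This is a Gauss–Newton form of the scheme in [1], which takes $\lambda=0$ and does not linearize $\partial_t\tilde u_i(T)$.

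### New results

**Theorem 1.** *For every admissible experiment there is a meagre and shy set $\mathcal N\subset\mathcal P_0$ such that the following hold for the sources $r^p$ whenever $p\in\mathcal P_0\setminus\mathcal N$.*

1. *Every competitor with $\tilde g=g$ equals $\theta$.*
2. *For every $M$ there is $C$ such that $\|\tilde\theta-\theta\|_X\le C\|\tilde g-g\|_Z$ for all $\tilde\theta\in\mathcal A_M$.*
3. *For every $M$ and every $\kappa\in(0,1)$, we have $\|\tilde\theta^+-\theta\|_X\le\kappa\|\tilde\theta-\theta\|_X$ for all $\tilde\theta\in\mathcal A_M$ sufficiently close to $\theta$.*

*For fixed $M$, statements 2 and 3 hold on an open dense subset of $\mathcal P_0$.*

Here "shy" is the infinite-dimensional notion of measure zero from [11].

**Corollary 2.** *Fix $a$, $f\in W^{3,\infty}(\mathbb R)$, $T$, and the initial and boundary conditions. The admissible sources for which statement 1 or 2 fails form a meagre subset of $C^2(\bar Q)^m$.*

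**Theorem 3.** *In each of the cases (I)–(III), and for every $T$, there is an admissible experiment with zero initial states for which uniqueness fails. The competitor's states also stay in $J$.*

Theorem 1 needs no smallness and allows any initial state, final time and dimension. For $d=1$ it replaces the global slope condition by transversality at crossings. Unlike [1], it excludes an exceptional set of sources, which Theorem 3 shows to be unavoidable in this generality. That set depends on $\theta$, and the constants come from compactness.

The splitting of the residual in Section 2 is from [1], and integration along gradient lines goes back to Richter [9]. Section 5 adapts the transversality method of Smale and Henry [10]. The main new ingredients are Propositions 5 and 6. They show that the problem is overdetermined, even for $d=1$, and that perturbing the source acts on the surplus equations.

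## 2. Linear estimates

We use the following standard parabolic results.

- The $W_s^{2,1}$ and Schauder estimates, including interior gradient Hölder estimates for Hölder data in divergence form [12].
- The De Giorgi–Nash–Moser estimate [12]. Consider a right side $\nabla\cdot H+H^0$, with zero Dirichlet data or bounded conormal data. A Hölder norm of the solution, up to the boundary, is bounded by the sup norms of the data and the $L^2$ norm of the solution on a longer time interval. For zero initial data this holds up to $t=0$.
- Unique continuation and backward uniqueness [13]. Consider a solution of a homogeneous equation with time-independent $C^1$ conductivity, bounded potential and homogeneous boundary conditions. It vanishes identically if it vanishes on an open set, or if its Cauchy data vanish on an open part of the lateral boundary.

We usually suppress the index $i$. Fix $M$ and a bounded set of sources. A *state* is a solution of (1) for one of these sources and a pair in $\mathcal A_M$.

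States $v$ are bounded in $W_s^{2,1}(Q)$ for every $s<\infty$, so $\nabla v$ is bounded. Both $v$ and $v_t$ are bounded in $C^{2+\delta,1+\delta/2}(\bar\Omega\times[T/4,T])$. Hence $v(T)$ is bounded in $C^3$, and in $C^4$ if $d=1$. By compactness and uniqueness, $v\in C(\bar Q)$ and $v(T)\in Z$ depend continuously on the pair and the source.

A *frame* is a triple $\omega=(\hat a,c,v)$, where $v$ is a state with $|\nabla v(T)|\ge\frac12\min|\nabla g|$, and
$$
c=\int_0^1\hat f'\big(sv^1+(1-s)v^0\big)\,ds
$$
for states $v^0,v^1$ and a pair $(\hat a,\hat f)\in\mathcal A_M$. Put $L(t)=\nabla\cdot\hat a\nabla+c(t)$. We choose $\lambda$ so that $\lambda-L(t)\ge1$ for all frames, under homogeneous boundary conditions.

For the solution of
$$
z_t-L(t)z=h,\qquad\mathcal Bz=0,\qquad z(0)=0,\tag{4}
$$
write $S_\omega h=(z_t-\lambda z)(T)$. For $\xi=(\alpha,\varphi)\in X_0$ define
$$
K_\omega\xi=S_\omega\big[\nabla\cdot(\alpha\nabla v)+\varphi(v)\big],\qquad \mathbb M\xi=\nabla\cdot(\alpha\nabla g)+\varphi(g).
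$$
The operator $\mathbb M$ extends boundedly to $X\to Y$.

Where $\nabla v\neq0$, put $N_v=\nabla v/|\nabla v|^2$. Then
$$
q\,\varphi'(v)=\nabla\cdot\big(q\varphi(v)N_v\big)-\varphi(v)\,\nabla\cdot(qN_v).\tag{5}
$$
When $\varphi$ is only continuous, (5) defines its left side.

**Lemma 4.**

*(a) There are $\varepsilon,\delta,C>0$, independent of the frame, such that the solution $z$ defining $K_\omega\xi$ satisfies*
$$
\|z\|_{C^\delta(\bar Q)}+\|z_t\|_{C^\delta(\bar\Omega\times[T-\varepsilon,T])}\le C\|\xi\|_X.
$$
*If $d=1$, the same bound holds for $z$ and $z_t$ in $C^{2+\delta,1+\delta/2}(\bar\Omega\times[T-\varepsilon,T])$. Thus all $K_\omega$ extend to $X$ and map its unit ball into one compact subset of $Y$.*

*(b) If $\omega_k\to\omega$ uniformly and $\xi_k\to\xi$ in $X$, then $z_k\to z$ uniformly and $K_{\omega_k}\xi_k\to K_\omega\xi$ in $Y$.*

*(c) Let $\omega_k\to\omega$ uniformly and $h_k=\nabla\cdot H_k+H_k^0$, where $H_k,H_k^0$ are supported in a fixed compact subset of $Q$ and converge uniformly. Then $S_{\omega_k}h_k\to S_\omega(\lim h_k)$ in $Y$.*

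*Proof.* The bound on $z$ is the De Giorgi–Nash–Moser estimate. For $t>T/4$, the function $y=z_t$ satisfies $\mathcal By=0$ and
$$
y_t-L(t)y=\nabla\cdot(\alpha\nabla v_t)+\varphi'(v)v_t+c_tz.\tag{6}
$$
If $d=1$, then $\|\xi\|_X$ controls the $C^{1,1/2}$ norms of $\alpha$ and $\varphi$. Local-in-time Schauder estimates for (4), and then for (6), give (a).

Let $d\ge2$. Test (4) with $z$, and then with $\chi(t)^2z_t$, where $\chi$ is a cutoff vanishing for $t\le T/4$. Integrating the term $\chi^2\alpha\nabla v\cdot\nabla z_t$ by parts in time gives
$$
\|y\|_{L^2(\Omega\times(T/2,T))}\le C\|\xi\|_X .
$$
Since $\nabla v_t$ is bounded, $|\nabla v|$ is bounded below on a uniform interval $[T-2\varepsilon,T]$. There, (5) with $q=v_t$ puts the right side of (6) in the form $\nabla\cdot H+H^0$ with $|H|+|H^0|\le C\|\xi\|_X$. The resulting conormal datum $H\cdot\nu$ obeys the same bound. The De Giorgi–Nash–Moser estimate now gives (a).

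For fixed $\xi\in X_0$, every weak limit of $z_k$ solves the limiting problem. So (b) follows from the compactness in (a), and it extends to general $\xi_k\to\xi$ by uniform boundedness. The same argument proves (c), since the equation is then homogeneous near $T$ and Schauder estimates apply there. ∎

Let $u$ be the true state for the source in use, and put $\xi=\tilde\theta-\theta$. Then $w=\tilde u-u$ solves (4) with $h=\nabla\cdot(\alpha\nabla u)+\varphi(u)$, in the frame $\omega=(\tilde a,\int_0^1\tilde f'(u+sw)\,ds,u)$. Consequently
$$
\mathcal R(\tilde\theta)=(\mathbb M-K_\omega)\xi,\qquad\|\mathcal R(\tilde\theta)\|_Y\le C\|\tilde g-g\|_Z.\tag{7}
$$
The inequality follows by inserting the equation for $\tilde u_t(T)$ into $\mathcal R$. The linearization used in (3) is
$$
B_{\tilde\theta}=\mathbb M-K_{(\tilde a,\tilde f'(\tilde u),\tilde u)}.\tag{8}
$$
If $\tilde g=g$, evaluating (4) at $T$ gives, for every $\eta\in X$ and its corresponding solution $z$,
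$$
z(T)=(\lambda-L(T))^{-1}B_{\tilde\theta}\eta.\tag{9}
$$

## 3. The operator $\mathbb M$

An operator is *upper semi-Fredholm* if it has closed range and finite-dimensional kernel. Equivalently, every bounded sequence with convergent image has a convergent subsequence. This property and the index, which may be $-\infty$, are unchanged by compact perturbations.

**Proposition 5.** *The operator $\mathbb M:X\to Y$ is upper semi-Fredholm. In case (I) its index is at most $-1$.*

*Proof.* **Case (I).** The increasing map $\beta=g_2\circ g_1^{-1}:J\to J$ has $\beta'\ne1$ at its fixed points, so these are finite in number. We first show that $Rj=\beta'\cdot(j\circ\beta)-j$ is bounded below on $L^2(J)$.

For a small relative neighbourhood $U$ of a fixed point,
$$
\|\beta'\cdot(j\circ\beta)\|_{L^2(U)}^2=\int_{\beta(U)}(\beta'\circ\beta^{-1})\,j^2.
$$
At an attracting point, $\beta(U)\subset U$ and $\sup_U\beta'<1$. At a repelling point, $\beta(U)\supset U$ and $\inf_U\beta'>1$. In both cases $\|j\|_{L^2(U)}\le C\|Rj\|_2$.

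For every measurable $V\subset J$ we also have $\|j\|_{L^2(\beta^{-1}V)}\le C\|j\|_{L^2(V)}+\|Rj\|_2$. Every orbit of $\beta$ converges to a fixed point, so finitely many sets $\beta^{-k}(U)$ cover $J$. Hence $R$ is bounded below and has index at most $0$.

On $H^2(J)$ put $P\varphi=(\varphi\circ\beta)/\beta'-\varphi$. Then $(P\varphi)''=R\varphi''$ up to compact terms, so $P$ is upper semi-Fredholm of index at most $0$.

Drop the compact terms $\alpha g_i''$ from $\mathbb M$. Invertible row operations and the change of variable $g_1$ then give the triangular operator
$$
(\alpha,\varphi)\mapsto\big(\alpha'+\varphi(g_1)/g_1',\ P\varphi\big).
$$
On $H^3\times H^2$ it is upper semi-Fredholm of index at most $1$. The two conditions $\alpha(x_\pm)=0$ lower the index by two.

**Gradient lines for $d\ge2$.** Let $\Phi_s(x)$, $s_-(x)<s<s_+(x)$, be the maximal orbit of $\nabla g_1$ in $\Omega$. Its duration is uniformly bounded, since $g_1$ increases along it at a rate bounded below. Put $E(s,x)=\exp\int_0^s\Delta g_1(\Phi_\sigma x)\,d\sigma$. Then
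$$
\frac d{ds}\big[E\,\alpha(\Phi_sx)\big]=E\,\big[\nabla\cdot(\alpha\nabla g_1)\big](\Phi_sx).\tag{10}
$$
Since $\alpha$ vanishes at both ends of the orbit,
$$
|\alpha(x)|\le C\operatorname{dist}(g_1(x),\partial J)\,\|\nabla\cdot(\alpha\nabla g_1)\|_\infty.\tag{11}
$$

Let $\xi_k=(\alpha_k,\varphi_k)$ be bounded in $X$, with $\mathbb M\xi_k$ convergent. By density we may assume $\xi_k\in X_0$. It suffices to find a uniformly convergent subsequence of $\varphi_k$. Along it, $\nabla\cdot(\alpha_k\nabla g_i)$ converges uniformly. Then so does $\alpha_k$, by (11), and so does $\nabla g_i\cdot\nabla\alpha_k$.

**Case (III).** On $\partial\Omega$ we have $\varphi_k(g_1)=\mathbb M\xi_k$. Since $g_1(\partial\Omega)=J$, the sequence $\varphi_k$ converges uniformly.

**Case (II).** Write $G_{ij}=\nabla g_i\cdot\nabla g_j$, $h=\mathbb M\xi$, and
$$
\langle F\rangle(y)=\int_{\Omega\cap\{g_1=y\}}F\,\frac{dS}{|\nabla g_1|}.
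$$
For smooth $\rho$, put $\Gamma=\nabla g_1\cdot\nabla(\rho G_{12})-\nabla g_2\cdot\nabla(\rho G_{11})$. For $\chi\in C^1(\mathbb R)$, integration by parts gives
$$
\int_\Omega\chi(g_1)\rho\big[G_{12}\nabla\cdot(\alpha\nabla g_1)-G_{11}\nabla\cdot(\alpha\nabla g_2)\big]=-\int_\Omega\chi(g_1)\alpha\Gamma,
$$
because the terms containing $\chi'$ cancel. By the coarea formula, for almost every $y$,
$$
\varphi(y)\langle\rho G_{12}\rangle=\big\langle\rho G_{12}h_1-\rho G_{11}h_2+\rho G_{11}\varphi(g_2)+\alpha\Gamma\big\rangle.\tag{12}
$$

Let $y_0\in\operatorname{int}J$. Take a bump function $\rho\ge0$ near the point supplied by (II), supported where $G_{12}\ne0$ and where $g_1,g_2$ are part of a coordinate system. Then $\langle\rho G_{12}\rangle$ is continuous and nonzero near $y_0$. Along our sequence, each term on the right of (12) is equicontinuous:

- The terms containing $h$ converge uniformly.
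- The term containing $\varphi(g_2)$ has Lipschitz constant at most $C\|\varphi\|_\infty$, since $g_2$ is an integration variable in these coordinates.
- The last term has derivative $\langle\nabla\cdot(\alpha\Gamma\nabla g_1/G_{11})\rangle$, which is bounded by $C\|\xi\|_X$.

Thus $(\varphi_k)$ is equicontinuous at $y_0$.

Now let $y_0=g_1(x_0)$ be an endpoint of $J$, and take $\rho=1$. As $y\to y_0$, the level sets shrink to $x_0$. By (12), $\varphi(y)$ is an average over the level set, with positive weight, of
$$
h_1-\frac{G_{11}}{G_{12}}\big(h_2-\varphi(g_2)\big)+\frac{\alpha\Gamma}{G_{12}}.
$$
Along our sequence these functions are equicontinuous at $x_0$, by (11) and because $g_2(x_0)\in\operatorname{int}J$. So $(\varphi_k)$ is equicontinuous at $y_0$ as well, and the Arzelà–Ascoli theorem applies. ∎

## 4. Transversality

Fix $M$ and $p\in\mathcal P_0$, and let $u$ now denote the true state for $r^p$. A nonzero $\xi=(\alpha,\varphi)\in X$ is an **obstruction** at $p$ if it is of one of the following two types.

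- *Finite:* $\tilde\theta=\theta+\xi\in\mathcal A_M$ and $\tilde g=g$. Put $\omega=(\tilde a,\tilde f'(\tilde u),\tilde u)$ and $e=\tilde f'(\tilde u)-f'(u)$.
- *Infinitesimal:* $B_\theta\xi=0$. Put $\omega=(a,f'(u),u)$ and $e=\varphi'(u)+f''(u)z$, where $z$ is the solution defining $K_\omega\xi$. By (9), $z(T)=0$.

In both cases, $e-\varphi'(u)$ is continuous on $\bar\Omega\times[T-\tau,T]$ and vanishes at $t=T$. Define
$$
B=\mathbb M-K_\omega,\qquad Aq=S_\omega\big[\nabla\cdot(\alpha\nabla q)+eq\big]\quad(q\in\mathcal D).
$$
The component $(Aq)_i=A_iq_i$ depends only on $q_i$.

We attach a closed subspace $X_\xi\ni\xi$ to $\xi$. For $d\ge2$, let $X_\xi=X$. For $d=1$, define two functionals on $X$ by
$$
\sigma_i(\xi)=\begin{cases}\alpha''+\varphi'(g_i)&\text{if }\mathcal B_i\text{ is Dirichlet there},\\ \varphi'(g_i)-\nu\gamma_i\alpha'/a&\text{otherwise},\end{cases}
$$
evaluated at $x_+$ for $i=1$ and at $x_-$ for $i=2$. Here $\nu=\pm1$ is the outer normal. Put $I(\xi)=\{i:\sigma_i(\xi)=0\}$, and let
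$$
X_\xi=\{0\}\times H^2(J)\ \text{ if }\alpha\equiv0,\qquad X_\xi=\bigcap_{i\in I(\xi)}\ker\sigma_i\ \text{ otherwise}.
$$
Only finitely many subspaces $X_*$ occur, and $\{\xi\neq0:X_\xi=X_*\}$ is open in $X_*$.

**Proposition 6.** *For every obstruction,*
$$
\dim\frac{A\mathcal D+BX_\xi}{BX_\xi}>n:=\dim\ker(B|_{X_\xi}).
$$

*Proof.* By Lemma 4 and Proposition 5, $n$ is finite and $BX_\xi$ is closed. We may assume that the quotient is finite-dimensional. Then $G=A\mathcal D+BX_\xi$ is closed, and $G=BX_\xi+F$ with $F$ finite-dimensional. By the open mapping theorem, each $y\in G$ can be written as
$$
y=B\eta+y',\qquad\eta\in X_\xi,\quad y'\in F,\quad\|\eta\|+\|y'\|\le C\|y\|.\tag{13}
$$

**Step 1. If $\alpha\equiv0$, then $e_1$ is continuous and nonzero on $O\times[T-\varepsilon,T]$ for some ball $O\Subset\Omega$ and some $\varepsilon>0$.**

It suffices to show that $\varphi$ is nonconstant and $C^1$ in $\operatorname{int}J$. If $\varphi$ were a nonzero constant, then $\tilde u-u$, or $z$, would solve a problem (4) with that constant as right side. By the strong maximum principle it could not vanish at $T$.

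Differentiability is in question only for an infinitesimal obstruction with $d\ge2$. In that case $\varphi(g_1)=\partial_tz_1(T)$ is Hölder continuous by Lemma 4, so $\varphi$ is locally Hölder in $\operatorname{int}J$. By (5), equation (6) then has locally Hölder data in divergence form. Hence $\partial_tz_1(T)\in C^1(\Omega)$, and $\varphi\in C^1(\operatorname{int}J)$.

**Step 2. The adjoint equation.**

Fix $i$, and let $\ell$ be a bounded functional on the $i$-th factor of $Y$. Let $U(t,s)$ be the evolution operator of $L(t)$. For $T-\tau<t<T$, parabolic smoothing allows us to define $\psi(t)\in L^2(\Omega)$ by
$$
(\psi(t),\zeta)=\ell\big((L(T)-\lambda)U(T,t)\zeta\big).\tag{14}
$$
We have $\psi(t)=U(s,t)^*\psi(s)$ for $t<s<T$. So $\psi$ solves $-\psi_t=L(t)\psi$, $\mathcal B_i\psi=0$, classically up to $\partial\Omega$.

Duhamel's formula gives $\ell(S_\omega h)=\iint h\psi$ for test functions $h$. By Lemma 4(c), this extends to the right sides defining $A_i$. Therefore, if $\ell$ annihilates the range of $A_i$, then
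$$
\nabla\cdot(\alpha\nabla\psi)+e_i\psi=0\quad\text{in }\Omega,\ \text{ for every }t\in(T-\tau,T).\tag{15}
$$

**Step 3. For $d\ge2$, there is a ball $O\Subset\Omega$ in which every measure $\ell$ annihilating the range of $A_1$ is absolutely continuous.**

For $\zeta\in C_c^\infty(\Omega)$, Schauder estimates give $\|U(T,t)\zeta\|_{C^2}\le C\|\zeta\|_{C^3}$, and $U(T,t)\zeta\to\zeta$ in $C^2$ as $t\to T$. Thus
$$
|(\psi(t),\zeta)|\le C\|\zeta\|_{C^3},\qquad\psi(t)\to(L(T)-\lambda)\ell\ \text{ in distributions}.\tag{16}
$$
We claim that $\psi(t)$ stays bounded in $L^2(O)$ as $t\to T$. If $\alpha\equiv0$, Step 1 and (15) give $\psi(t)=0$ in $O$ for $t$ near $T$.

Otherwise, take concentric balls $O_\rho\Subset\Omega$, with radii $\rho_0\le\rho\le2\rho_0\le1$, on which $|\alpha|$ is bounded below. By (5), $e_1=\nabla\cdot H+H^0$ with $H,H^0$ bounded uniformly in $t$. Let $\chi$ be a standard cutoff between $O_\rho$ and $O_{\rho'}$, where $\rho<\rho'$. Testing (15) with $\chi^2\psi$ gives
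$$
\|\chi\psi\|_{H^1}\le C(\rho'-\rho)^{-1}\|\psi\|_{L^2(O_{\rho'})}.
$$
For $k>3+d/2$, (16) gives $\|\chi\psi\|_{H^{-k}}\le C(\rho'-\rho)^{-3}$. By interpolation,
$$
\|\psi\|_{L^2(O_\rho)}\le C(\rho'-\rho)^{-3}\|\psi\|_{L^2(O_{\rho'})}^{k/(k+1)}.
$$
Iterate this along $\rho_j=(2-2^{-j})\rho_0$. For each fixed $t$, the norm on $O_{2\rho_0}$ is finite and its exponent tends to zero. The product of the constants converges. This proves the claim with $O=O_{\rho_0}$.

It follows that
$$
(L(T)-\lambda)\ell=\Delta(\hat a\ell)-\nabla\cdot(\ell\nabla\hat a)+(c(T)-\lambda)\ell\in L^2(O).
$$
So in $O$, $\Delta(\hat a\ell)$ is a measure plus the divergence of a measure. The Newtonian kernel and its gradient are locally integrable, and hence $\hat a\ell\in L^1_{\rm loc}(O)$.

**Step 4. Conclusion for $d\ge2$.**

For $x\in\Omega$, define a measure on the orbit through $x$ by
$$
\mu_x(h)=\int_{s_-(x)}^{s_+(x)}E(s,x)\,h(\Phi_sx)\,ds .
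$$
We let it act on the first component of $Y$. The functions $s_+$ and $-s_-$ are lower semicontinuous, so by Baire's theorem they have a common point of continuity $x_0\in O$.

Choose $x_k\to x_0$, $x_k\neq x_0$, on the same level set of $g_1$. Their orbits are disjoint from that of $x_0$. The singular measures $\nu_k=\mu_{x_k}-\mu_{x_0}$ are bounded, tend to zero weak-$*$, and satisfy
$$
|\nu_k|(O)\ge\mu_{x_0}(O)>0 .
$$

For $\eta=(\alpha^*,\varphi^*)\in X$, (10) gives
$$
\mu_x(\mathbb M\eta)=\mu_x(\varphi^*(g_1))=\int_J\varphi^*(y)\,j_x(y)\,dy .
$$
Here $j_x(y)$ is the value of $E/|\nabla g_1|^2$ at the point of the orbit where $g_1=y$, and is zero if there is no such point. By the choice of $x_0$, $j_{x_k}\to j_{x_0}$ in $L^1(J)$. Since $K_\omega$ is compact, we obtain $\|\nu_k\circ B\|_{X^*}\to0$. By (13), $\|\nu_k|_G\|\to0$.

By the Hahn–Banach theorem there are $\ell_k\in Y^*$ that agree with $\nu_k$ on $G$ and satisfy $\|\ell_k\|\to0$. The first component of $\nu_k-\ell_k$ annihilates the range of $A_1$, so it is absolutely continuous in $O$. Since $\nu_k$ is singular, $\|\ell_k\|\ge|\nu_k|(O)$. This is a contradiction, so the quotient is in fact infinite-dimensional.

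From now on $d=1$. Put $Y_i^0=\{y\in H^2(\Omega):\mathcal B_iy=0\}$ and $Y^0=Y_1^0\times Y_2^0$.

**Step 5. If $\psi\equiv0$ in (14), then $\ell$ vanishes on $Y_i^0$.**

Given $y_0\in Y_i^0$ and $t<T$, put
$$
w(s)=U(s,t)(L(t)-\lambda)^{-1}y_0,\qquad y(s)=(L(s)-\lambda)w(s).
$$
Then $\ell(y(T))=0$, $y(t)=y_0$, and $y_s=L(s)y+c_sw$. With $L_0=\partial_x\hat a\partial_x$,
$$
y(T)=e^{(T-t)L_0}y_0+\int_t^Te^{(T-s)L_0}(cy+c_sw)\,ds.
$$
The functions $c,c_s$ are Lipschitz in $x$, so energy estimates bound $cy+c_sw$ in the form domain of $L_0$, uniformly in $t$. The integrand is therefore $O((T-s)^{-1/2})$ in $H^2$. Hence $y(T)\to y_0$ in $H^2$ as $t\to T$, and $\ell(y_0)=0$.

**Step 6. Conclusion for $d=1$ and $\alpha\equiv0$.**

If $\ell$ annihilates the range of $A_1$, then Step 1, (15) and unique continuation give $\psi\equiv0$. By Step 5, $Y_1^0\times\{0\}\subset G$.

Take an $H^2$-orthonormal sequence of test functions $y_k$ supported in the interval $V=g_1^{-1}(g_2(\Omega))$. Decompose $(y_k,0)$ by (13), with $\eta=(0,\varphi_k)$. Along a subsequence, both $y_k-\varphi_k(g_1)$ and $\varphi_k(g_2)$ converge in $H^2(\Omega)$. The second convergence makes $\varphi_k(g_1)$ converge in $H^2(V)$. Thus $y_k$ converges, which is a contradiction.

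**Step 7. Conclusion for $d=1$ and $\alpha\not\equiv0$.**

Let $V_i$ be the space of adjoint solutions satisfying (15). We prove three facts.

*(a) $\dim V_i\le1$.* For $\psi,\tilde\psi\in V_i$, the quantity $\alpha(\psi\tilde\psi_x-\tilde\psi\psi_x)$ is constant in $x$ and vanishes at the boundary. If $\psi\not\equiv0$, unique continuation provides a space-time rectangle on which $\alpha\psi\ne0$. There $\tilde\psi=k(t)\psi$, and the adjoint equation forces $k'=0$. By unique continuation, $\tilde\psi=k\psi$ everywhere.

*(b) If $V_i\ne0$, then $i\in I(\xi)$.* Let $0\neq\psi\in V_i$, and let $x_0$ be the endpoint used in $\sigma_i$. By (15),
$$
\alpha\psi_x=-\int_{x_0}^xe_i\psi .
$$
There are times $t_k\to T$ at which the Cauchy data of $\psi$ at $x_0$ are nonzero. In the Dirichlet case, expansion to second order gives $\alpha''(x_0)+e_i(x_0,t_k)=0$. In the impedance case, $\psi_x=-\nu\gamma_i\psi/a$ at $x_0$, and expansion to first order gives $e_i(x_0,t_k)=\nu\gamma_i\alpha'(x_0)/a(x_0)$. Letting $k\to\infty$ yields $\sigma_i(\xi)=0$.

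*(c) $BX_\xi+Y^0=Y$.* Since $K_\omega X\subset Y^0$, it suffices to show that $\sigma_1,\sigma_2$ and the four boundary values of $\mathcal B_j(\mathbb M\,\cdot)_j$ are linearly independent functionals on $X$. The two endpoints can be treated separately, because
$$
g_1(x_-)\le g_2(x_-)<g_2(x_+)\le g_1(x_+).
$$
At an endpoint, $h=\mathbb M(\alpha^*,\varphi^*)$ satisfies
$$
h_j=g_j'\alpha^{*\prime}+\varphi^*(g_j),\qquad h_j'=g_j'\big(\alpha^{*\prime\prime}+\varphi^{*\prime}(g_j)\big)+2g_j''\alpha^{*\prime}.
$$
Let $\sigma_i$ be the functional attached to this endpoint, and let $j\ne i$. The functionals $\sigma_i$ and $\mathcal B_ih_i$ are nonzero, and exactly one of them involves $\alpha^{*\prime\prime}$. So they are independent.

If $g_1\ne g_2$ at the endpoint, only $\mathcal B_jh_j$ involves the jet of $\varphi^*$ at $g_j$. If $g_1=g_2$, both conditions are Dirichlet. Then $h_1,h_2$ are independent because $g_1'\ne g_2'$, and only $\sigma_i$ involves $\alpha^{*\prime\prime}$. This proves (c).

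By (c) and Step 5, the map $(\ell_1,\ell_2)\mapsto(\psi_1,\psi_2)\in V_1\times V_2$ is injective on the annihilator of $G$. By (a) and (b),
$$
\operatorname{codim}G\le|I(\xi)|.
$$
On the other hand, $X_\xi$ has codimension $|I(\xi)|$ in $X$. So Proposition 5 gives
$$
\operatorname{codim}BX_\xi\ge n+1+|I(\xi)|.
$$
Therefore $\dim(G/BX_\xi)\ge n+1$. ∎

## 5. Proof of Theorem 1

### Obstructions are exceptional

Fix an integer $M$, a type of obstruction, and one of the subspaces $X_*$. Let $\Sigma$ be the set of pairs $(p,\xi)$ where $\xi$ is an obstruction of that type at $p$ and $X_\xi=X_*$.

Fix $(\bar p,\bar\xi)\in\Sigma$, with its associated $\omega,e,A,B,n$. By Proposition 6 there is a subspace $W\subset\mathcal D$ of dimension $n+1$ such that $Aq\notin BX_*$ for $0\ne q\in W$. Choose a bounded linear map $\pi:X\to\mathbb R^n$ that is injective on $\ker(B|_{X_*})$.

**Claim.** There is $C$ such that, whenever $(p,\xi^0)$ and $(p+q,\xi^1)$ lie in $\Sigma$, are sufficiently close to $(\bar p,\bar\xi)$, and $q\in W$,
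$$
|q|\le C|\pi(\xi^1-\xi^0)|.\tag{17}
$$

Suppose not. Take sequences of such pairs converging to $(\bar p,\bar\xi)$, with $|q_k|>k|\pi(\xi_k^1-\xi_k^0)|$. Put
$$
s_k=|q_k|+\|\xi_k^1-\xi_k^0\|_X,\qquad\eta_k=(\xi_k^1-\xi_k^0)/s_k .
$$
We may assume that $q_k/s_k\to q\in W$. We show that
$$
\mathbb M\eta_k=K_{\omega_k}\eta_k+S_{\omega_k}h_k,\tag{18}
$$
where $\omega_k\to\omega$ and $h_k\to\nabla\cdot(\bar\alpha\nabla q)+eq$ in the sense of Lemma 4(c). Below, $u$ is the true state for $p_k$, and we omit some indices $k$.

*Finite type.* Let $\tilde u^0,\tilde u^1$ be the states of the two competitors $(\tilde a^j,\tilde f^j)$. Put
$$
c=\int_0^1(\tilde f^1)'\big(s\tilde u^1+(1-s)\tilde u^0\big)\,ds,\qquad c^*=\int_0^1f'(u+sq_k)\,ds .
$$
By (2), the function $(\tilde u^1-\tilde u^0-q_k)/s_k$ solves (4) in the frame $\omega_k=(\tilde a^1,c,\tilde u^0)$. Its right side is the one defining $K_{\omega_k}\eta_k$, plus
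$$
h_k=s_k^{-1}\big[\nabla\cdot(\alpha^1\nabla q_k)+(c-c^*)q_k\big].
$$
This solution vanishes at $T$, so its time derivative there is $\mathbb M\eta_k$. This gives (18), and $c-c^*\to e$ uniformly.

*Infinitesimal type.* Let $z^0,z^1$ be the solutions attached to the two obstructions. Subtracting their equations and dividing by $s_k$ gives (18), with $\omega_k=(a,f'(u),u)$ and
$$
h_k=s_k^{-1}\big[\nabla\cdot(\alpha^1\nabla q_k)+\varphi^1(u+q_k)-\varphi^1(u)+\big(f'(u+q_k)-f'(u)\big)z^1\big].
$$
For the convergence of $h_k$, write the difference of the $\varphi^1$ terms as $\int_0^1q_k(\varphi^1)'(u+sq_k)\,ds$ and apply (5). The last term converges by Lemma 4(b).

By Lemma 4, the right side of (18) is precompact in $Y$. By Proposition 5, a subsequence of $\eta_k$ converges to some $\eta\in X_*$. In the limit,
$$
B\eta=Aq,\qquad\pi\eta=0,\qquad|q|+\|\eta\|_X=1 .
$$
The choice of $W$ forces $q=0$, and the choice of $\pi$ then forces $\eta=0$. This contradiction proves (17).

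Take a small closed product neighbourhood $N$ of $(\bar p,\bar\xi)$, and let $\mathcal C$ be the projection of $N\cap\Sigma$ to $\mathcal P$. The set $\mathcal C$ is closed. Indeed, if $p_k\to p$ with $p_k\in\mathcal C$, the corresponding obstructions have a convergent subsequence. For the finite type this follows from compactness of $\mathcal A_M$, and for the infinitesimal type from Lemma 4 and Proposition 5. The limit lies in $N\cap\Sigma$.

By (17), $\mathcal C$ meets each translate of $W$ in a Lipschitz image of a subset of $\mathbb R^n$. This has measure zero, since $\dim W=n+1$. Hence $\mathcal C$ is nowhere dense and shy.

By separability, countably many such neighbourhoods cover $\Sigma$. Let $\mathcal N$ be the union of the resulting sets $\mathcal C$, over all integers $M$, both types, and all $X_*$. It is meagre, and it is shy because countable unions of shy sets are shy [11]. For $p\in\mathcal P_0\setminus\mathcal N$ there are no obstructions. This proves statement 1.

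### Stability and openness

Fix $M$, and suppose that $p$ has no obstruction for this $M$. Lemma 4 and Proposition 5 give $c_0>0$ such that
$$
\|(\mathbb M-K_\omega)\xi\|_Y\ge c_0\|\xi\|_X\tag{19}
$$
for all frames $\omega$ uniformly close to $(a,f'(u),u)$. Otherwise a sequence of unit vectors would converge to a nonzero element of $\ker B_\theta$.

By (7) and (19), statement 2 holds for $\tilde\theta$ near $\theta$, uniformly for perturbations near $p$. The pairs in $\mathcal A_M$ outside this neighbourhood of $\theta$ form a compact set. On it, $\|\tilde g-g\|_Z$ is continuous and positive, so it is bounded below, again uniformly near $p$. This proves statement 2.

The same bounds show that the absence of obstructions for a fixed $M$ is an open condition on $p$. It is dense by Baire's theorem.

### Convergence

A minimizer in (3) exists by compactness. Put $\xi=\tilde\theta-\theta$ and $\varrho=\mathcal R(\tilde\theta)-B_{\tilde\theta}\xi$. The objective in (3) equals $\|\varrho+B_{\tilde\theta}(\vartheta-\theta)\|_Y$. Comparing with $\vartheta=\theta$ and using (19) gives
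$$
c_0\|\tilde\theta^+-\theta\|_X\le2\|\varrho\|_Y .
$$

It remains to show that $\|\varrho\|_Y=o(\|\xi\|_X)$ as $\tilde\theta\to\theta$ in $\mathcal A_M$. Let $w=\tilde u-u$, and let $z$ be the solution defining $B_{\tilde\theta}\xi$. Then $\varrho=(y_t-\lambda y)(T)$, where $y=z-w$ has zero initial and boundary data and satisfies
$$
y_t-\nabla\cdot(\tilde a\nabla y)-\tilde f'(\tilde u)y=\nabla\cdot(\alpha\nabla w)+\Big(\tilde f'(\tilde u)-\int_0^1f'(u+sw)\,ds\Big)w .
$$
Both $\alpha$ and the expression in large parentheses tend to zero uniformly, and $\|w\|_{L^2(0,T;H^1)}\le C\|\xi\|_X$. The energy estimate therefore gives $y/\|\xi\|_X\to0$ in $L^2(Q)$.

Lemma 4(a) applies to both $z$ and $w$. By the Arzelà–Ascoli theorem, $(y_t-\lambda y)(T)/\|\xi\|_X\to0$ in $Y$. This proves statement 3. ∎

## 6. Proof of Corollary 2

For $j\ge2$, let $\mathcal E_j$ be the set of admissible sources for which $\tau=T/j$ is allowed and statement 2 fails. Statement 2 implies statement 1, so it suffices to show that $\mathcal E_j$ is meagre.

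Identify each $J$ affinely with $[0,1]$, and use one extension operator there. Admissibility is a Borel condition on $r$. Failure of statement 2 means that, for some integer $M$ and every integer $C$, some pair in the compact set $\mathcal A_M$ violates the inequality. Hence $\mathcal E_j$ is analytic.

Formula (2) defines a continuous action of the group $\mathcal P$ on $C^2(\bar Q)^m$. The set $\{(p,r):r^p\in\mathcal E_j\}$ is analytic, so it has the Baire property [14]. For fixed $r$, its section is either empty or, by Theorem 1 applied at one of its points, meagre.

By the Kuratowski–Ulam theorem [14], $\{r:r^p\in\mathcal E_j\}$ is meagre for some $p$. This set is the image of $\mathcal E_j$ under the homeomorphism $r\mapsto r^{-p}$. So $\mathcal E_j$ is meagre. ∎

The corollary is not vacuous. Let $\Omega$ be the unit ball, with Dirichlet conditions. Put $l_1(x)=x_1$, and put $l_2(x)=x_1/2$ if $d=1$ and $l_2(x)=(x_1+x_2)/2$ if $d\ge2$. For any $(a,f)$, the inputs producing $u_i=(t/T)\,l_i$ are admissible. So are all $C^2$-nearby sources: their states lie inside $(-1,1)$ for $t\le T/2$, and have gradients close to $(t/T)\nabla l_i$ for $t\ge T/2$.

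## 7. Proof of Theorem 3

Take the unit ball, Dirichlet conditions, and $l_i$ as above. Let $\chi$ be a nonconstant radial Neumann eigenfunction, with $-\Delta\chi=\Lambda\chi$, and put $\alpha=\chi-\chi|_{\partial\Omega}$. Both $\alpha$ and $\nabla\alpha$ vanish on $\partial\Omega$. Thus $\zeta_i=\nabla l_i\cdot\nabla\alpha$ is a Dirichlet eigenfunction with eigenvalue $\Lambda$.

Choose a smooth function $k$ with
$$
k(0)=0,\quad k(T)=1,\quad k'(T)>0,\quad|k|<1\text{ on }[0,T),\quad\int_0^Te^{\Lambda t}k\,dt=0 .
$$
Let $h'+\Lambda h=k$ with $h(0)=0$. Then $h(T)=0$. For small $\varepsilon>0$ put
$$
u_i=k(t)\,l_i,\qquad\tilde u_i=k(t)\,l_i-\varepsilon h(t)\,\zeta_i .
$$
Direct calculation gives
$$
\partial_tu_i-\nabla\cdot\big((1+\varepsilon\alpha)\nabla u_i\big)=k'l_i-\varepsilon k\zeta_i=\partial_t\tilde u_i-\Delta\tilde u_i .
$$
So the distinct pairs $(1+\varepsilon\alpha,0)$ and $(1,0)$ have the same sources, the same boundary data, zero initial states, and the same final states $l_i$. Their conductivities agree to first order on $\partial\Omega$.

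Finally, $|h(t)|\le C(T-t)\le C'(1-|k(t)|)$. For small $\varepsilon$, all states therefore lie in $J=[-1,1]$. The data satisfy (I) if $d=1$ and (II) if $d\ge2$. For $d\ge2$, the first run alone satisfies (III). ∎
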